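\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\spn}{span}

\title[A short proof of the Hamada--Watatani theorem]
{A short proof of the Hamada--Watatani theorem on
Toeplitz-composition $C^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a finite Blaschke product $R$ fixes the origin and has degree
at least two. Hamada and Watatani proved that the $C^*$-algebra generated by
the shift and the composition operator $C_R$ is, modulo the compact
operators, the $C^*$-algebra $\mathcal{O}_R(J_R)$ of the dynamics of $R$ on
its Julia set, and hence is simple and purely infinite. We give a short
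proof which needs neither a basis of the Hardy space adapted to $R$ nor any
known simplicity or uniqueness theorem. The isomorphism is obtained by
compressing a representation on $L^2(\mathbb{T})$. Its injectivity, the
simplicity and the pure infiniteness all come from one limit formula for an
explicit sequence of isometries.

\medskip\par\noindent
KEYWORDS: composition operator, Blaschke product, Toeplitz operator,
transfer operator, purely infinite $C^*$-algebra

\medskip\par\noindent
AMS SUBJECT CLASSIFICATION: 46L55, 47B33, 37F10, 46L08
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the open unit disk $\mathbb{D}$.
Littlewood's theorem says that each analytic map
$\varphi:\mathbb{D}\to\mathbb{D}$ induces a bounded composition operator
$C_\varphi g=g\circ\varphi$ on $H^2$; we refer to the books \cite{CM,Sh}.
Together with the Toeplitz operator $T_z$, it generates the
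Toeplitz-composition $C^*$-algebra $\mathcal{TC}_\varphi$, whose image in
the Calkin algebra is written $\mathcal{OC}_\varphi$. Kriete, MacCluer and
Moorhouse \cite{KMM} determined this image for certain linear fractional
maps, and Jury \cite{Ju} obtained crossed products from the composition
operators of Fuchsian groups.

In another direction, Kajiwara and Watatani \cite{KW} attached a
Cuntz-Pimsner algebra $\mathcal{O}_R(J_R)$ to the action of a rational
function $R$ on its Julia set $J_R$, and proved that it is simple and purely
infinite when $\deg R\geq2$. Hamada and Watatani \cite{HW} connected the two
subjects. They showed that $\mathcal{OC}_R\cong\mathcal{O}_R(J_R)$ for every
finite Blaschke product $R$ with $\deg R\geq 2$ and $R(0)=0$, so that
$\mathcal{OC}_R$ is simple and purely infinite. Our purpose is to give a
short proof of their whole theorem, starting from the definitions of the two
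algebras.

The proof in \cite{HW} has two parts. First, the Cuntz-Pimsner relations of
an auxiliary weighted bimodule are checked in $\mathcal{OC}_R$. This uses a
formula for $C_R^*$ in the manner of McDonald \cite{Mc}, and expansions in
the Takenaka-Malmquist basis of $H^2$ built from the zeros of $R$. Second,
the theorem of \cite{KW} supplies injectivity, simplicity and pure
infiniteness. That theorem is proved by localization: a given element is cut
down by functions supported away from periodic points, and small open sets
are then expanded over the Julia set. For covering maps, simplicity also
follows from the work of Exel and Vershik \cite{EV} on topological freeness.
Later Hamada \cite{Ha1} described $\mathcal{OC}_R$ for all finite Blaschke
products. He uses a covariance relation due to Jury, the Takenaka-Malmquist
basis, and a uniqueness theorem which is again proved by localization.

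In this paper we replace both parts. We check the relations on
$L^2(\mathbb{T})$, where they amount to a change of variables and the
density of the continuous functions, and then compress to $H^2$. In place of
localization we use one sequence of isometries $v_N=s^Nt$ in
$\mathcal{O}_R(J_R)$, where $s$ corresponds to $C_R$ and $t$ is a scalar
multiple of $(I-ss^*)zs$. The main point is that $v_N^*xv_N$ converges in
norm to an explicit scalar for \emph{every} $x$ in the algebra
(Proposition~\ref{prop:limit}). The only dynamical fact behind this
convergence is the inequality $|R'(0)|<1$. The argument is tailored to the
setting of \cite{HW}, and does not recover the more general results of
\cite{KW} and \cite{Ha1}.

Several ingredients are known, although we include their proofs. Courtney,
Muhly and Schmidt \cite[Section 3]{CMS} pass from $L^2(\mathbb{T})$ to $H^2$
in their study of endomorphisms, and they show that $H^2$ reduces
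composition by $R$ exactly when $R(0)=0$. Representations on $L^2$ spaces
like that of Lemma~\ref{lem:rep} appear in \cite{EV,Ha2}. The eigenvalues in
Lemma~\ref{lem:transfer}, and the use of triangular matrices to find them,
occur in the work of Bandtlow, Just and Slipantschuk \cite{BJS,SBJ}.
Lemma~\ref{lem:core} is the standard faithfulness on the gauge-invariant
subalgebra; compare \cite{Pi} and \cite[Theorem 5.5]{BK}. Finally, the idea
of removing terms of nonzero degree by a word of the form $s^Nt$ comes from
the proof that the Cuntz algebras are simple \cite{Cu},
\cite[Section V.4]{Da}. What we add is the combination of such words with the
convergence of the powers of the transfer operator, which makes localization
unnecessary.

\section{Toeplitz-composition $C^*$-algebras}

Let $m$ be the normalized Lebesgue measure on the unit circle $\mathbb{T}$,
and write $\langle f,g\rangle=\int f\overline{g}\,dm$ for
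$f,g\in L^2(\mathbb{T})$. Reading Taylor coefficients as Fourier
coefficients, we regard $H^2$ as the closed span of $\{z^k\,;\,k\geq0\}$ in
$L^2(\mathbb{T})$, and we let $P$ be the orthogonal projection onto it. A
function $a\in C(\mathbb{T})$ gives the multiplication operator $M_a$ on
$L^2(\mathbb{T})$ and the Toeplitz operator $T_a=PM_a|_{H^2}$. Let
$\mathcal{K}$ be the ideal of compact operators on $H^2$, which is contained
in $C^*(T_z)$, and let $\pi:B(H^2)\to B(H^2)/\mathcal{K}$ be the quotient
map.

\begin{defn}
Given an analytic map $\varphi:\mathbb{D}\to\mathbb{D}$, we put
\[
 \mathcal{TC}_\varphi=C^*(T_z,C_\varphi),\qquad
 \mathcal{OC}_\varphi=\mathcal{TC}_\varphi/\mathcal{K}
 =C^*(\pi(T_z),\pi(C_\varphi)).
\]
\end{defn}

\section{$C^*$-algebras associated with finite Blaschke products}

We need Cuntz-Pimsner algebras \cite{Pi} only in the following case. Let $A$
be a unital $C^*$-algebra and $X$ a full Hilbert bimodule over $A$ whose
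left action is unital and faithful. Assume that $X$ has a finite basis, that
is, a finite family $\{u_i\}$ with $\xi=\sum_iu_i\cdot(u_i|\xi)_A$ for all
$\xi\in X$. Then $\mathcal{O}_X$ is the universal unital $C^*$-algebra
generated by a unital copy of $A$ and elements $S_\xi$, linear in
$\xi\in X$, subject to
\begin{equation}\label{eq:CP}
 aS_\xi b=S_{a\cdot\xi\cdot b},\qquad S_\xi^*S_\eta=(\xi|\eta)_A,\qquad
 \sum_iS_{u_i}S_{u_i}^*=I
\end{equation}
for $a,b\in A$ and $\xi,\eta\in X$. Universality yields the gauge action
$\gamma$ of $\mathbb{T}$, which fixes $A$ and satisfies
$\gamma_\zeta(S_\xi)=\zeta S_\xi$. Its average
\[
 E(x)=\int_{\mathbb{T}}\gamma_\zeta(x)\,dm(\zeta),\qquad x\in\mathcal{O}_X,
\]
is a positive contractive $A$-bimodule map. If $x$ is positive and nonzero,
then so is $E(x)$, because the integrand is continuous, positive and
nonzero.

From now on we fix a finite Blaschke product
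\begin{equation}\label{eq:R}
 R(z)=\lambda z\prod_{k=1}^{n-1}\frac{z-z_k}{1-\overline{z_k}z},
 \qquad n\geq2,\quad |\lambda|=1,\quad z_k\in\mathbb{D},
\end{equation}
and put $\kappa=R'(0)$. Thus $|\kappa|=|z_1\cdots z_{n-1}|<1$. By the
Schwarz lemma and reflection, the iterates of $R$ tend locally uniformly to
$0$ inside $\mathbb{T}$ and to $\infty$ outside, so the Julia set $J_R$ is
$\mathbb{T}$. Logarithmic differentiation gives
\[
 \frac{zR'(z)}{R(z)}=1+\sum_{k=1}^{n-1}\frac{1-|z_k|^2}{|z-z_k|^2}>0,
 \qquad z\in\mathbb{T}.
\]
Hence $zR'/R=|R'|$ on $\mathbb{T}$, and $R:\mathbb{T}\to\mathbb{T}$ is a
covering map without branch points. Parametrizing its graph by
$z\mapsto(z,R(z))$, we can state the definition of \cite{KW} as follows.

\begin{defn}
Let $A=C(\mathbb{T})$, and let $X_R$ be $C(\mathbb{T})$ with the operations
\[
 a\cdot\xi\cdot b=a\,\xi\,(b\circ R),\qquad
 (\xi|\eta)_A(w)=\sum_{z\in R^{-1}(w)}\overline{\xi(z)}\eta(z).
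\]
We write $\mathcal{O}_R(J_R)$ for the Cuntz-Pimsner algebra of $X_R$.
\end{defn}

To get a finite basis of $X_R$, take continuous functions $u_i\geq0$ such
that $\sum_iu_i^2=1$ and $R$ is injective on the support of each $u_i$.
Indeed, $u_i\cdot(u_i|\xi)_A=u_i^2\xi$ for such functions.

\section{Transfer operators and powers of the implementing isometry}

\begin{defn}
For $a\in A$ and $w\in\mathbb{T}$, set
\[
 \alpha(a)=a\circ R,\qquad
 \mathcal{L}(a)(w)=\sum_{z\in R^{-1}(w)}\frac{a(z)}{|R'(z)|}.
\]
With $1\in X_R$ the constant function, set
$s=|R'|^{-1/2}S_1\in\mathcal{O}_R(J_R)$.
\end{defn}

Here $\mathcal{L}:A\to A$ is the transfer operator, in the sense of Exel
\cite{Ex}, that was used in \cite{HW}. The relations \eqref{eq:CP} give
\begin{equation}\label{eq:s}
 S_\xi=\xi\,|R'|^{1/2}s,\qquad sa=\alpha(a)s,\qquad s^*as=\mathcal{L}(a).
\end{equation}
In particular, $s$ and the coordinate function $z\in A$ generate
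$\mathcal{O}_R(J_R)$. Substituting $w=R(z)$ on arcs where $R$ is injective,
we also have
\begin{equation}\label{eq:change}
 \int a\,(f\circ R)\,dm=\int\mathcal{L}(a)f\,dm,
 \qquad a\in A,\ f\in L^1(\mathbb{T}).
\end{equation}
Let $R^k$ denote the pointwise power of $R$. Since $R(0)=0$ and
$R^{-k}=\overline{R^k}$ on $\mathbb{T}$,
\begin{equation}\label{eq:powers}
 R^k\in\kappa^kz^k+z^{k+1}H^2\quad\text{and}\quad R^{-k}\perp H^2
 \qquad\text{for }k\geq1.
\end{equation}

\begin{lem}\label{lem:transfer}
Let $R$ be as in \eqref{eq:R}. Then $\mathcal{L}(1)=1$,
$\mathcal{L}(z)=\overline{\kappa}z$, and $\mathcal{L}^N(a)\to\int a\,dm$
uniformly as $N\to\infty$ for each $a\in A$.
\end{lem}

\begin{proof}
By \eqref{eq:change}, the $k$-th Fourier coefficient of $\mathcal{L}(z^j)$
is $\langle z^j,R^k\rangle$. So \eqref{eq:powers} shows that
$\mathcal{L}(1)=1$ and
\[
 \mathcal{L}(z^j)\in\overline{\kappa}^{\,j}z^j
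 +\spn\{z^k\,;\,1\leq k<j\},\qquad j\geq1.
\]
Thus $\mathcal{L}$ acts on $\spn\{z,\dots,z^j\}$ by a triangular matrix of
spectral radius $|\kappa|<1$, and $\mathcal{L}^N(z^j)\to0$. Conjugating, we
get $\mathcal{L}^N(z^{-j})\to0$. This proves the convergence for
trigonometric polynomials. It extends to $A$ because the unital positive map
$\mathcal{L}$ is contractive.
\end{proof}

\begin{lem}\label{lem:rep}
Let $R$ be as in \eqref{eq:R}. Then $\mathcal{O}_R(J_R)$ has a
representation $\rho$ on $L^2(\mathbb{T})$ with $\rho(a)=M_a$ for $a\in A$
and $\rho(s)f=f\circ R$. The operator $\rho(s)$ commutes with $P$ and
restricts to $C_R$ on $H^2$.
\end{lem}

\begin{proof}
Put $V_\xi f=|R'|^{1/2}\xi\,(f\circ R)$. By \eqref{eq:change},
\[
 \langle V_\eta f,V_\xi g\rangle=\int(\xi|\eta)_A\,f\overline{g}\,dm,
 \qquad f,g\in L^2(\mathbb{T}),
\]
so $V_\xi$ is bounded and $V_\xi^*V_\eta=M_{(\xi|\eta)_A}$. Clearly
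$M_aV_\xi M_b=V_{a\cdot\xi\cdot b}$. As $\{u_i\}$ is a basis, these two
relations imply $\sum_iV_{u_i}V_{u_i}^*V_\xi=V_\xi$. The vectors
$V_\xi1=|R'|^{1/2}\xi$ are dense in $L^2(\mathbb{T})$, and therefore
$\sum_iV_{u_i}V_{u_i}^*=I$. Thus \eqref{eq:CP} holds, and $\rho$ is defined
by $a\mapsto M_a$, $S_\xi\mapsto V_\xi$. The last assertion follows from
$\rho(s)z^k=R^k$ and \eqref{eq:powers}.
\end{proof}

By a \emph{monomial} we mean an element $as^ks^{*l}b$ with $a,b\in A$ and
$k,l\geq0$. The map $E$ fixes it if $k=l$ and annihilates it otherwise.

\begin{lem}\label{lem:core}
Let $R$ be as in \eqref{eq:R}. Then the monomials span a dense subspace of
$\mathcal{O}_R(J_R)$, and $\rho$ is isometric on the range of $E$.
\end{lem}

\begin{proof}
For $p\geq l$, the relations \eqref{eq:s} give
\[
 (as^ks^{*l}b)(a's^ps^{*q}b')
 =a\,\alpha^k(\mathcal{L}^l(ba'))\,s^{k+p-l}s^{*q}b',
\]
and taking adjoints covers $p<l$. So the monomials span a $*$-algebra
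containing $A$ and $s$, which is dense. The same formula shows that
$B_k=\overline{\spn}\,As^ks^{*k}A$ is a $C^*$-algebra. Inserting
$I=\sum_iS_{u_i}S_{u_i}^*\in B_1$ between $s^k$ and $s^{*k}$, we see that
$A=B_0\subset B_1\subset\cdots$. The range of $E$ lies in the closure of
$\bigcup_kB_k$, so it is enough to show that $\rho$ is injective on each
$B_k$.

Let $y\in B_k$ with $\rho(y)=0$. For $a,b\in A$, the element
$s^{*k}aybs^k$ belongs to $A$ by \eqref{eq:s}, and it vanishes because
$\rho$ is injective on $A$. Hence $B_kyB_k=0$, and $y=0$.
\end{proof}

The following limit formula is the heart of the proof.

\begin{prop}\label{prop:limit}
Let $R$ be as in \eqref{eq:R}, and put
\[
 t=(1-|\kappa|^2)^{-1/2}(I-ss^*)zs,\qquad v_N=s^Nt.
\]
Then $s$ and $t$ are isometries with $t^*s=0$, and for every
$x\in\mathcal{O}_R(J_R)$,
\[
 \lim_{N\to\infty}v_N^*xv_N=\langle\rho(E(x))1,1\rangle\,I
 \qquad\text{in norm}.
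\]
\end{prop}

\begin{proof}
By \eqref{eq:s} and Lemma~\ref{lem:transfer}, we have $s^*s=I$ and
\[
 s^*\overline{z}(I-ss^*)zs=I-|\mathcal{L}(z)|^2=(1-|\kappa|^2)I,
\]
which gives the first assertion. The maps $x\mapsto v_N^*xv_N$ and the
proposed limit are linear, contractive and $*$-preserving. So we may assume
that $x=as^ks^{*l}b$ with $k\geq l$. Put
$c=\mathcal{L}^k(a)\mathcal{L}^l(b)$. For $N\geq k$,
\[
 s^{*N}xs^N=s^{*(N-k)}\,c\,s^{N-l}=\mathcal{L}^{N-k}(c)\,s^{k-l}.
\]
By Lemma~\ref{lem:transfer}, $v_N^*xv_N$ converges to
$(\int c\,dm)\,t^*s^{k-l}t$. If $k>l$, this limit is zero, and so is $E(x)$.
If $k=l$, the limit is $(\int c\,dm)I$, while $E(x)=x$ and $\rho(s)1=1$ give
\[
 \langle\rho(E(x))1,1\rangle=\langle\rho(s^{*k}xs^k)1,1\rangle=\int c\,dm.
 \qedhere
\]
\end{proof}

We come to the theorem of Hamada and Watatani. Recall that a simple
$C^*$-algebra is purely infinite if each of its nonzero hereditary
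$C^*$-subalgebras contains an infinite projection.

\begin{thm}[Hamada--Watatani \cite{HW}]\label{thm:main}
Suppose that $R$ is a finite Blaschke product with $\deg R\geq2$ and
$R(0)=0$. Then there is an isomorphism
$\Psi:\mathcal{OC}_R\to\mathcal{O}_R(J_R)$ satisfying
\[
 \Psi(\pi(T_a))=a\quad(a\in C(\mathbb{T})),\qquad
 \Psi(\pi(C_R))=\sqrt{\frac{R}{zR'}}\,S_1,
\]
and these $C^*$-algebras are simple and purely infinite.
\end{thm}

\begin{proof}
Let $x\in\mathcal{O}_R(J_R)$ be positive and nonzero. Then so is
$\rho(E(x))$, by Lemma~\ref{lem:core}. Since $A$ is dense in
$L^2(\mathbb{T})$, we can choose $a\in A$ with
\[
 \langle\rho(E(a^*xa))1,1\rangle=\langle\rho(E(x))a,a\rangle=1.
\]
By Proposition~\ref{prop:limit}, the element $y=v_N^*a^*xav_N$ is invertible
for large $N$. Hence $x$ lies in no proper ideal, and $\mathcal{O}_R(J_R)$
is simple. Moreover $w=x^{1/2}av_Ny^{-1/2}$ is an isometry, so the
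hereditary $C^*$-subalgebra generated by $x$ contains a projection $ww^*$
equivalent to $I$. This projection is infinite because $s^*s=I\neq ss^*$.
Thus $\mathcal{O}_R(J_R)$ is purely infinite.

The commutator of $P$ with $\rho(z)=M_z$ has rank one, and its commutator
with $\rho(s)$ is zero by Lemma~\ref{lem:rep}. Hence $P$ commutes with the
whole range of $\rho$ modulo compact operators, and
\[
 \Omega(x)=\pi\bigl(P\rho(x)|_{H^2}\bigr),\qquad x\in\mathcal{O}_R(J_R),
\]
defines a unital $*$-homomorphism into the Calkin algebra. It is injective
by simplicity. We have $\Omega(a)=\pi(T_a)$ for all $a\in A$ and
$\Omega(s)=\pi(C_R)$, so its range is $\mathcal{OC}_R$. Since
$s=\sqrt{R/(zR')}\,S_1$, the map $\Psi=\Omega^{-1}$ has the stated
properties.
\end{proof}

\begin{rem}
The condition $R(0)=0$ enters through \eqref{eq:powers}, which does two
jobs: it makes $\mathcal{L}$ triangular, and it makes $\rho(s)$ commute with
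$P$. The condition $\deg R\geq2$ enters through $|\kappa|<1$, which gives
both the convergence of $\mathcal{L}^N$ and the existence of $t$.
\end{rem}

\begin{ex}
Take $R(z)=z^n$ with $n\geq2$. Then $\kappa=0$, and $\mathcal{L}(z^j)$ is
$z^{j/n}$ or $0$ according as $n$ divides $j$ or not. The elements
$s_j=z^{j-1}s$, $1\leq j\leq n$, satisfy the Cuntz relations, and
$v_N=s_1^Ns_2$. These are the words familiar from the proof of the
simplicity of $\mathcal{O}_n$.
\end{ex}

The proof also shows that essential norms in $\mathcal{TC}_R$ can be
computed as ordinary norms on $L^2(\mathbb{T})$.

\begin{cor}
Let $R$ be as in Theorem~\ref{thm:main}, and let $\Gamma f=f\circ R$ for
$f\in L^2(\mathbb{T})$. Then
$\|\pi(p(T_z,C_R))\|=\|p(M_z,\Gamma)\|$ for every $*$-polynomial $p$ in two
noncommuting variables.
\end{cor}

\begin{proof}
Both $\Omega$ and $\rho$ are isometric by simplicity, so both sides equal
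$\|p(z,s)\|$.
\end{proof}

\end{document}
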